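# Random initialization does not rescue the Burer–Monteiro method: the rank threshold is n/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Burer–Monteiro method solves the Max-Cut semidefinite program (SDP) by local search over $n$ unit vectors in $\mathbb R^p$, usually from a random start. It succeeds on every instance when $p>n/2$. We prove that for every $2\le p<n/2$ there is a graph with polynomially bounded weights on which randomly initialized gradient descent fails with high probability. For $p$ up to a constant times $n$, we also give one explicit graph with a unique rank-one optimum that defeats both gradient descent and coordinate descent. At linear rank, their success probability on it is exponentially small.

## 1. The problem and the results

Let $A$ be a symmetric $n\times n$ matrix with zero diagonal, and let
$$\mathrm{SDP}(A)=\min\{\langle A,X\rangle: X\succeq0,\ X_{ii}=1\}.$$
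The Burer–Monteiro method [BM] minimizes $f_A(Y)=\langle A,YY^\top\rangle$ over $n\times p$ matrices with unit rows $y_i$. A *random start* has independent uniform rows. A local minimum is *spurious* if it is not global.

Write $P_y=I-yy^\top$ and $\|A\|_\infty=\max_i\sum_j|A_{ij}|$. Riemannian *gradient descent* updates all rows by
$$y_i\leftarrow \operatorname{normalize}(y_i-\gamma_tG_i),\qquad G_i=2P_{y_i}(AY)_i.\tag{1}$$
Steps are *admissible* if $0<\gamma_t\le 1/(4\|A\|_\infty)$ and $\sum_t\gamma_t=\infty$. The *Mixing method* [WCK] is cyclic coordinate descent: $y_i\leftarrow\operatorname{normalize}(-(AY)_i)$.

> **Question.** How large must $p$ be for a random start to reach the optimum with reasonable probability on every instance? Does $p=O(\sqrt n)$ suffice? Does $p=o(n)$?

### Previous results

* **All costs.** For $p>n/2$, every second-order critical point is optimal (Boumal, Voroninski and Bandeira [BVB, Cor. 5.11]). By standard convergence and saddle-avoidance results [AMA, LPP], gradient descent with a sufficiently small constant step then succeeds almost surely.
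* **Generic costs.** For almost every $A$, the same landscape statement holds when $p(p+1)/2+p>n$, and this is sharp [BVB, WW]. For $p>\sqrt{2n}$ and almost every $A$, a damped Mixing method succeeds almost surely [WCK]. Smoothed instances admit polynomial-time guarantees [CM].
* **Structured costs.** Smaller ranks suffice under a conditioning hypothesis [RW]. They also suffice for bounded rank-width if flat critical points are excluded [Wu].
* **Approximation.** At a second-order critical point, the optimality gap is at most $1/(p-1)$ times the range of the SDP objective [MMMO, Thm. 1].
* **Lower bounds.** O'Carroll, Srinivas and Vijayaraghavan [OSV] constructed spurious local minima for all $2\le p\le n/2$.

The last result does not answer the Question. Its proof and experiments start with $p$ prescribed pairs of vectors nearly antipodal, an event of probability $e^{-\Omega(p^2)}$. Amplifying this by disjoint copies reaches only $p=O(\sqrt{\log n})$.

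For unconstrained factorizations, [ZFZ] and [Z] raise the possibility that spurious minima exist but gradient descent usually avoids them. Failure of gradient methods has been shown for the different problem of low-rank matrix completion [YZLS]. I know of no earlier Max-Cut instances with $p\ge\sqrt{2n}$ and $n\to\infty$ on which a random start was shown to fail even with constant probability.

### New results

**Theorem 1 (the threshold).** For every integer $J\ge1$ there is a constant $C_J$ with the following property. For all $2\le p<n/2$ there is an $n$-vertex graph, with nonnegative integer weights at most $n^{C_J}$, whose SDP has an optimal solution of rank at most two and whose adjacency matrix $A$ satisfies the following. For every admissible step sequence fixed in advance, with probability at least $1-C_Jn^{-J}$, gradient descent from a random start has
$$f_A(Y_t)\ge \mathrm{SDP}(A)+n^{-C_J}\quad\text{for all }t.$$

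Together with [BVB], this answers the Question for gradient descent at every rank $p\ge2$ except $p=n/2$. Allowing a fixed polynomial number of restarts does not change the threshold.

At smaller linear ranks the failure is much stronger. Let $\mathcal G(k,w)$ be the complete bipartite graph $K_{2k,2k}$ with unit weights, together with a perfect matching of weight $w$ inside each side. Thus $n=4k$. Number the vertices side by side, with matched vertices consecutive. Let $x^\star\in\{\pm1\}^n$ indicate the two sides.

**Theorem 2 (one explicit graph).** There are absolute constants $c,C>0$ such that the following holds for $\mathcal G(k,w)$ whenever $p\ge2$ and $1\le k-w\le ck/p$.

1. The unique SDP solution is $x^\star x^{\star\top}$.
2. With probability at least $1-Cne^{-cp}$ over the start, gradient descent converges to a spurious local minimum, simultaneously for all admissible step sequences.
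3. With probability at least $1-Ce^{-cn}$, the Mixing method converges to a spurious local minimum.

In parts 2 and 3, the limit $Y$ satisfies $Y^\top x^\star=0$, and its relaxed cut value is $1-\frac{k-w}{2k}$ times the optimum.

The single graph $\mathcal G(k,k-1)$ works for all these ranks. Taking $k-w=\lfloor ck/p\rfloor$ gives relative error $\Theta(1/p)$, the largest order allowed by [MMMO].

**Corollary 3 (generic instances can be slow).** Let $A$ be as in Theorem 2 and let $0<\sigma\le1/(2n)$. With probability at least $1-Cne^{-cp}$, the following holds for every cost matrix $A'$ with $\|A'-A\|_\infty\le\sigma\|A\|_\infty$. Gradient descent for $A'$, with any admissible steps, satisfies $f_{A'}(Y_t)\ge\mathrm{SDP}(A')+n$ for all $t\le c/(\sigma\sqrt p)$.

So a smoothed iteration bound for gradient descent cannot be polylogarithmic in $1/\sigma$, even at linear rank.

### The idea

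The key idea comes from [OSV]. Group the vectors into pairs, and let the cost depend only on the pair sums, through a form with one slightly negative eigenvalue. For unit vectors $a,b$, put
$$s=\tfrac12(a+b),\qquad d=\tfrac12(a-b),\qquad\text{so that } s\perp d,\quad |s|^2+|d|^2=1.$$
Using the negative eigenvalue requires a direction nearly orthogonal to all the $d_i$. No such direction exists while the $d_i$ span $\mathbb R^p$ robustly.

Our contribution is to show that the dynamics forms these pairs from a random start without destroying the spanning property. For Theorem 2 this needs operator-norm control of the whole trajectory. For Theorem 1 the $d_i$ barely span, so we add one vertex that creates a quartic force suppressing the negative mode.

## 2. Two lemmas

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. Constants $c,C$ and those in $O(\cdot)$ are absolute and may change between lines.

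Normalization is 1-Lipschitz on $\{|x|\ge1\}$. Hence changing $A$ by $E$ changes each row of the step (1) by at most $2\gamma_t\|E\|_\infty$.

**Lemma 4 (descent).** A step $Y^+=Y+\Delta$ with $\gamma\le1/(4\|A\|_\infty)$ satisfies $\|\Delta\|_F\le\gamma\|G\|_F$ and $f_A(Y^+)\le f_A(Y)-\frac\gamma4\|G\|_F^2$.

*Proof.* Let $S=A-\operatorname{diag}(\langle (AY)_i,y_i\rangle)$. Then $G=2SY$ and $\|S\|\le2\|A\|_\infty$. Since rows remain unit vectors,
$$f_A(Y^+)-f_A(Y)=\langle G,\Delta\rangle+\langle S,\Delta\Delta^\top\rangle.$$
With $N_i=(1+\gamma^2|G_i|^2)^{1/2}\in[1,2]$, we have $\langle G_i,\Delta_i\rangle=-\gamma|G_i|^2/N_i$ and $|\Delta_i|^2=2(1-1/N_i)\le\gamma^2|G_i|^2/N_i$. Sum over $i$. ∎

For $0<\eta\le1/3$, define
$$T_\eta(s)=\varphi_\eta(|s|^2)s,\qquad \varphi_\eta(x)=\frac{1-\eta+\eta x}{\sqrt{1+\eta^2x(1-x)}}.$$
Then
$$|T_\eta(s)|\le(1-\eta/3)|s|\quad\text{if }|s|\le4/5.\tag{2}$$
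On $[0,1]$ we have $\varphi_\eta=1-\eta+\eta q_\eta$, with $q_\eta(0)=0$ and $q_\eta'=O(1)$. Thus $T_\eta(s)=(1-\eta)s+\eta\Gamma_\eta(s)$, where $\Gamma_\eta(s)=q_\eta(|s|^2)s$ is $O(R^2)$-Lipschitz on the ball of radius $R\le1$.

**Lemma 5 (a pair in an external field).** Let $0<\eta\le1/3$ and $|u|\le1$. Put $h=s+u$, $v=\langle u,d\rangle$ and $r=|s|+|u|$. Replace $a,b$ by the normalizations of $a-\eta P_ah$ and $b-\eta P_bh$. There are scalars $\alpha,\theta\in[1/C,C]$ and $\beta$, with $\alpha=1+O(\eta r|h|)$ and $\beta=\eta+O(\eta|h|^2)$, such that
$$s^+=(\alpha-\beta)s-\beta u+\eta\theta vd,\tag{3}$$
$$d^+=\alpha d+O(\eta r|v|),\tag{4}$$
$$s^+=T_\eta(s)-\eta(I-\theta dd^\top)u+O(\eta r^2|u|).\tag{5}$$

*Proof.* For $|x|\le|h|\le2$, set
$$N(x)=\sqrt{1+\eta^2(|h|^2-x^2)},\qquad \mathsf a(x)=\frac{1+\eta x}{N(x)},\qquad \mathsf b(x)=\frac\eta{N(x)}.$$
A vector $y\in\{a,b\}$ becomes $\mathsf a(\langle h,y\rangle)y-\mathsf b(\langle h,y\rangle)h$. The two arguments are $x_0\pm v$, where $x_0=\langle h,s\rangle$. Let $\alpha,\beta$ be the averages of $\mathsf a,\mathsf b$ at these arguments, and let $\tilde\alpha,\tilde\beta$ be the half-differences. Then
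$$s^+=\alpha s+\tilde\alpha d-\beta h,\qquad d^+=\alpha d+\tilde\alpha s-\tilde\beta h.$$
The bounds on $\alpha$ and $\beta$ are immediate. Also
$$\mathsf a'=\eta(1+\eta x+\eta^2|h|^2)/N^3,\qquad \mathsf b'=\eta^3x/N^3.$$
By the mean value theorem, $\tilde\alpha=\eta\theta v$ with $\theta\in[1/C,C]$, and $\tilde\beta=O(\eta|v|)$. This proves (3) and (4).

Let $\Psi(x,z)=(1-\eta+\eta x)(1+\eta^2(z-x^2))^{-1/2}$. Its first and second derivatives on $[-2,2]\times[0,4]$ are $O(\eta)$. Both $x_0$ and $|h|^2$ equal $|s|^2+O(r|u|)$. Hence
$$\alpha-\beta=\Psi(x_0,|h|^2)+O(\eta v^2)=\varphi_\eta(|s|^2)+O(\eta r|u|).$$
Substituting in (3) gives (5). ∎

## 3. Proofs of Theorem 2 and Corollary 3

### 3.1 The landscape

Side $j\in\{1,2\}$ consists of $k$ matched pairs $(a_i,b_i)$, $i\in I_j$. Let $S_j,D_j,B_j$ be the $k\times p$ matrices with rows $s_i,d_i,b_i$. Let $m_j$ be the mean of the $s_i$ on side $j$. Put $\lambda=k/w=1+\varepsilon$. By taking the constant $c$ of Theorem 2 small, we may assume that $p/k$ and $p\varepsilon$ are below any prescribed absolute constant.

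Expanding gives $f_A=4wF-4wk$, where
$$F=\sum_i|s_i|^2+2k\lambda\langle m_1,m_2\rangle
=\sum_{j=1}^2\Big(\sum_{i\in I_j}|s_i-m_j|^2-\varepsilon k|m_j|^2\Big)+k\lambda|m_1+m_2|^2.$$
In every dimension, $F\ge-2\varepsilon k$, with equality exactly when $m_1=-m_2$ is a unit vector. This proves part 1.

Since $s_i\perp d_i$ and $|d_i|\le1$, we have $|s_i-m_j|\ge|\langle m_j,d_i\rangle|$. Therefore
$$F\ge\sum_j\big(\sigma_{\min}(D_j)^2-\varepsilon k\big)|m_j|^2.\tag{6}$$

Call $Y$ a *trap* if all $s_i=0$ and $\sigma_{\min}(D_j)^2>\varepsilon k$ for both $j$. A trap has $F=0$, so by (6) it is a spurious local minimum. It also satisfies $Y^\top x^\star=0$. The relaxed cut value is
$$\tfrac12\sum_{i<j}A_{ij}(1-\langle y_i,y_j\rangle)=2k(k+w)-wF.$$
This is $2k(k+w)$ at a trap and $4k^2$ at the optimum. It remains to prove convergence to a trap.

### 3.2 The random start

Let $\delta>0$ be a small absolute constant, fixed below. Consider these conditions on $Y_0$.

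* **(R1)** All singular values of $S_j,D_j,B_j$ lie in $[\frac12\sqrt{k/p},\,2\sqrt{k/p}]$.
* **(R2)** $|m_j|\le\delta/\sqrt p$ for both $j$.
* **(R3)** $\big||s_i|^2-\frac12\big|\le\delta$ for all $i$.

Each of $\sqrt{2p}\,S_j$, $\sqrt{2p}\,D_j$ and $\sqrt p\,B_j$ has independent isotropic rows of subgaussian norm $O(1)$. The singular values of such a matrix lie within $C(\sqrt p+t)$ of $\sqrt k$ with probability at least $1-2e^{-t^2}$ [V, Thm. 4.6.1].

The vector $\sqrt{2kp}\,m_j$ also has subgaussian norm $O(1)$. A $\frac12$-net of the sphere shows that (R2) fails with probability at most $C5^pe^{-c\delta^2k}$. Thus, for $p/k$ small, (R1) and (R2) hold with probability $1-Ce^{-cn}$.

Finally, $|s_i|^2=(1+\langle a_i,b_i\rangle)/2$. By concentration on the sphere, (R3) holds with probability at least $1-ne^{-2\delta^2p}$.

### 3.3 Gradient descent

Put $\eta_t=4w\gamma_t$. Since $\|A\|_\infty=w+2k$, admissible steps have $\eta_t\le1/3$. On side 1, step (1) is the update of Lemma 5 with $u=\lambda m_2$, and symmetrically on side 2. At time $t$, write
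$$R_t=\max_i|s_i|,\qquad \mu_t=\max_j|m_j|\le R_t.$$

**Proposition 6.** There are absolute constants $\kappa>0$ and $p_0$ such that the following holds for all sufficiently small $\delta$. Assume $p\ge p_0$, $\varepsilon\le\kappa/(2p)$, $0<\eta_t\le1/3$, and (R1)–(R3). Suppose each row of $Y_{t+1}$ is a unit vector within $\omega_t$ of the exact step from $Y_t$, where $\sum_t\omega_t\le\delta/\sqrt p$. Then $\sigma_{\min}(D_j)^2\ge\kappa k/p$ at all times, and $\sum_t\eta_tR_t<\infty$.

*Proof.* We choose a small absolute $\zeta$, and then $\delta\ll\zeta$. We prove by induction on $T$ that
$$\max_{t\le T}\mu_t\le\zeta,\qquad \sum_{t\le T}\eta_t\mu_t^2\le\zeta^2.\tag{7}$$
This holds for $T=0$. Assume it for $T$. Below, sums run over $t\le T$, and the resulting bounds on iterates hold through time $T+1$.

*Step 1: the pairs close.* While $R_t\le4/5$, (2) and (5) give
$$R_{t+1}\le(1-\eta_t/3)R_t+C\eta_t\mu_t+\omega_t.\tag{8}$$
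Since $R_0\le3/4$, induction gives $R_t\le3/4+3C\zeta+\delta\le4/5$. Squaring (8) and using convexity,
$$R_{t+1}^2\le(1-\eta_t/3)R_t^2+O(\eta_t\mu_t^2+\omega_t).$$
Summing, and then applying Cauchy–Schwarz, yields
$$\sum\eta_tR_t^2=O(1),\qquad \sum\eta_tR_t\mu_t=O(\zeta).\tag{9}$$
These constants do not depend on $\zeta$ or $\delta$.

*Step 2: the differences keep spanning.* Fix a side and write $D=D_j$. In Lemma 5 we have $r\le3R_t$. So (4) gives $D^+=\operatorname{diag}(\alpha_i)D+E_t$, where $|\log\alpha_i|=O(\eta_tR_t^2)$ and
$$\|E_t\|_F\le C\eta_tR_t|Du|+\sqrt k\,\omega_t\le C\eta_tR_t\mu_t\|D\|+\sqrt k\,\omega_t.$$
By (9) and (R1), first $\|D\|=O(\sqrt{k/p})$ throughout, and then $\sum\|E_t\|=O(\zeta\sqrt{k/p})$. Moreover,
$$\sigma_{\min}(D^+)\ge e^{-C\eta_tR_t^2}\sigma_{\min}(D)-\|E_t\|.$$
Hence $\sigma_{\min}(D)\ge(c-C\zeta)\sqrt{k/p}$ throughout.

Now fix $\zeta$ small. For an absolute $\kappa>0$ we obtain $\sigma_{\min}(D_j)^2\ge\kappa k/p$ and
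$$\frac\kappa pI\preceq W_j:=\frac1k\sum_{i\in I_j}\theta_id_id_i^\top\preceq\frac CpI.$$
For $p\ge p_0$ and $\varepsilon\le\kappa/(2p)$, it follows that
$$\lambda\|I-W_j\|\le1-\kappa/(2p).\tag{10}$$

*Step 3: cancellation in the nonlinear term.* Define uncoupled trajectories by $\tilde s_i(0)=s_i(0)$ and $\tilde s_i(t+1)=T_{\eta_t}(\tilde s_i(t))$. By (2),
$$|\tilde s_i(t)|\le\pi_t:=\tfrac34\prod_{l<t}(1-\eta_l/3),\qquad \sum\eta_t\pi_t\le3.$$
Let $\ell_t(x)$ be the norm at time $t$ of an uncoupled trajectory with initial norm $x\in[\frac12,\frac34]$. By the chain rule,
$$|\ell_t'|\le\prod_{l<t}(1+C\eta_l\pi_l^2)=O(1).$$
These trajectories keep their directions. Therefore
$$\Gamma_{\eta_t}(\tilde s_i(t))=\psi_t(|s_i(0)|)\,s_i(0),\qquad \psi_t(x)=q_{\eta_t}(\ell_t(x)^2)\,\ell_t(x)/x,$$
and $|\psi_t|+|\psi_t'|=O(\pi_t^2)$.

By (R3), each coefficient $\psi_t(|s_i(0)|)$ equals $\psi_t(2^{-1/2})+O(\delta\pi_t^2)$. With (R1) and (R2), this gives
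$$\Big|\frac1k\sum_{i\in I_j}\Gamma_{\eta_t}(\tilde s_i(t))\Big|\le C\pi_t^2\Big(|m_j(0)|+\frac{\delta\|S_j(0)\|}{\sqrt k}\Big)=O\Big(\frac{\delta\pi_t^2}{\sqrt p}\Big).\tag{11}$$

*Step 4: the means stay small.* Put $e_t=\max_i|s_i(t)-\tilde s_i(t)|$ and $g_t=\eta_t(R_t^2+\pi_t^2)$, so that $\sum g_t=O(1)$. By (5) and the Lipschitz bound on $\Gamma$, there is an absolute $C_1\ge1$ with
$$e_{t+1}\le(1-\eta_t)e_t+C_1\eta_t\mu_t+Cg_te_t+\omega_t.$$
Now average (5) over a side. On side 1 the linear part is $(1-\eta_t)m_1-\eta_t\lambda(I-W_1)m_2$. Using (10) and (11),
$$\mu_{t+1}\le\Big(1-\frac{\kappa\eta_t}{2p}\Big)\mu_t+Cg_t\Big(\mu_t+e_t+\frac\delta{\sqrt p}\Big)+\omega_t.\tag{12}$$
Thus $x_t=\max(\mu_t,e_t/C_1)$ satisfies
$$x_{t+1}\le(1+Cg_t)x_t+Cg_t\delta/\sqrt p+\omega_t,$$
and so $x_t=O(\delta/\sqrt p)$. Summing (12) then gives $\sum\eta_t\mu_t=O(\delta\sqrt p)$.

Multiplying these two bounds, $\sum_{t\le T+1}\eta_t\mu_t^2=O(\delta^2)$. For $\delta$ small, this proves (7) for $T+1$.

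All the estimates therefore hold for all time. Since $\sum\eta_t\mu_t<\infty$, summing (8) gives $\sum\eta_tR_t<\infty$. ∎

**Proof of part 2.** For $p<p_0$ the claim is vacuous if $C$ is large. Otherwise, apply Proposition 6 with $\omega_t=0$. Each row moves by at most $3\eta_tR_t$ at step $t$, so the iterates converge. Since $\sum\eta_t=\infty$, the limit has all $s_i=0$. It is a trap because $\kappa k/p>\varepsilon k$. ∎

**Proof of Corollary 3.** Again assume $p\ge p_0$. We have $\|A'\|_\infty\ge(1-\sigma)(w+2k)\ge3w$, so $\eta_t\le1/3$. A step for $A'$ differs from a step for $A$ by at most $\sigma$ in each row.

Apply Proposition 6 to the first $\lfloor\delta/(\sigma\sqrt p)\rfloor$ steps, continued by exact steps for $A$. By (6), $F(Y_t)\ge0$. Hence $f_A(Y_t)-\mathrm{SDP}(A)\ge8k(k-w)\ge2n$. On the SDP feasible set, the two objectives differ by at most $n\sigma\|A\|_\infty\le3n/8$. The gap for $A'$ is therefore at least $n$. ∎

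### 3.4 The Mixing method

Assume (R1) and (R2). While one side is updated, the other side's mean $m$ is fixed. Put $u=2\lambda m$. Each pair is updated by
$$a^+=-\rho_1(b+u),\qquad b^+=-\rho_2(a^++u),$$
where $\rho_1,\rho_2>0$ normalize the vectors. For small $|u|$ and $v=\langle b,u\rangle$, we have $\rho_1=1-v+O(|u|^2)$ and $\rho_2=1+v+O(|u|^2)$. Hence, with scalar error terms,
$$b^+=(1+O(|u|^2))\,b+(-v+O(|u|^2))\,u,$$
$$a^++b^+=(v+O(|u|^2))\,b-(1+O(|u|^2))\,u.$$

Let $B$ be the matrix $B_j$ of the side being updated. Suppose $|m|\le\delta/\sqrt p$ and the singular values of $B$ lie in $[\frac14\sqrt{k/p},\,3\sqrt{k/p}]$. Then
$$\|B^+-B\|=O(|u|^2\|B\|+\sqrt k\,|u|^3)=O(|m|^2\sqrt{k/p}).$$
The new mean of the updated side is
$$m^+=-\lambda(I-B^\top B/k)\,m+O(|m|^2/\sqrt p+|m|^3).$$
The matrix $B^\top B/k$ has trace one and least eigenvalue at least $1/(16p)$. For $\delta$ and $p\varepsilon$ small, we get $|m^+|\le(1-\frac1{32p})|m|$.

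Over successive half-sweeps, $\sum|m|^2\le32\delta^2$. So each $B_j$ moves by a total of $O(\delta^2\sqrt{k/p})$ in operator norm, and the assumptions persist by induction. The $B_j$ converge and all $a_i+b_i\to0$. In the limit $D_j=-B_j$, so the limit is a trap. This proves part 3. ∎

## 4. Proof of Theorem 1

### 4.1 An instance on $2p+1$ vertices

Take pairs $(a_i,b_i)$ for $0\le i<p$, and one more vector $z$. Let
$$M=M_0p^J,\qquad \rho=M^{-3},\qquad \chi=M^{-K},\qquad \varepsilon=\chi^2\rho^2/2.$$
The absolute integers $K$, and then $M_0$, will be chosen large. No $O(\cdot)$ constant depends on them. Define $F=H+Q$, where
$$H=|h|^2,\qquad h=\frac{a_0+z}2+b_0,\qquad Q=\sum_{i=1}^{p-1}|s_i+\chi s_0|^2-\varepsilon|s_0|^2.$$
The form $Q$ is of the type used in [OSV]. The term $H$ supplies the quartic force.

Up to an additive constant, $F=f_A$ for these nonnegative weights:

| Edge | Weight |
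|---|---|
| $a_0z$, and $a_ib_i$ for $i\ge1$ | $1/4$ |
| $b_0z$ | $1/2$ |
| $a_0b_0$ | $1/2+((p-1)\chi^2-\varepsilon)/4$ |
| each edge between pair $0$ and another pair | $\chi/4$ |

Multiplying by $4/\varepsilon$ gives integer weights of size $M^{O(1)}$. Rescaling the steps leaves the iterates unchanged, so we analyze the unscaled matrix. It has $\|A\|_\infty\ge1$, so $\eta_t:=\gamma_t\le1/4$.

Put $e=d_0-3s_0$ and $g=2h$. Then
$$g=z-e,\qquad 8|s_0|^2=|e|^2-1=|g|^2-2\langle g,z\rangle.\tag{13}$$
In particular, $|s_0|=O(H^{1/4})$.

With $x=|s_0|$, in every dimension we have
$$F\ge\tfrac14\big(\sqrt{1+8x^2}-1\big)^2-\varepsilon x^2.$$
Equality is attained in the plane: take $s_i=-\chi s_0$ for $i\ge1$, all $d_i\perp s_0$, and $z=e/|e|$. So the SDP has an optimal solution of rank at most two. The right side is at most $4x^4-\varepsilon x^2$, and hence
$$\min F\le-\varepsilon^2/16.\tag{14}$$

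### 4.2 A trapping region

Let $D$ be the $p\times p$ matrix with rows $d_0,\dots,d_{p-1}$, and let $U=\{\sigma_{\min}(D)>\rho\}$. Since $s_i\perp d_i$ for every $i$, on $U$ we have
$$\sum_{i\ge1}|s_i+\chi s_0|^2\ge\chi^2|Ds_0|^2\ge2\varepsilon|s_0|^2.$$
Therefore
$$Q\ge\tfrac12\sum_{i\ge1}|s_i+\chi s_0|^2\ge0\quad\text{on }U.\tag{15}$$
By (14), every zero of $F$ in $U$ is a spurious local minimum.

**Lemma 7.** There is an absolute $c_1>0$ such that, on $U\cap\{F\le c_1\}$,
$$cF^{3/4}\le\|\operatorname{grad}F\|_F\le CF^{1/4}.$$
Also, $\|\operatorname{grad}H\|_F\ge cH^{3/4}$ whenever $H\le3/4$.

*Proof.* By (13), (15) and $p\chi^2\le1$, we have $|g|^2+\sum_i|s_i|^2=O(\sqrt F)$. This gives the upper bound, because the matrix of the form $Q$ has norm $O(1)$.

For the lower bound, define a direction $V$ by
$$\dot s_i=s_i,\qquad \dot d_i=-\frac{|s_i|^2}{|d_i|^2}d_i,\qquad \dot z=P_z(g+\dot e),$$
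where $\dot e=\dot d_0-3s_0$. It is tangent, since $\langle\dot s_i\pm\dot d_i,\,s_i\pm d_i\rangle=0$. For $c_1$ small, $\|V\|_F=O(F^{1/4})$ and $|g|+|\dot e|\le1/2$. By homogeneity, $\dot Q=2Q$.

We have $\langle\dot e,e\rangle=8|s_0|^2$. By (13),
$$\langle\dot e,z\rangle=|g|^2-2\langle g,z\rangle+\langle\dot e,g\rangle.$$
Consequently,
$$\begin{aligned}\langle g,\dot g\rangle&=|P_zg|^2-\langle g,z\rangle\langle\dot e,z\rangle\\&=|P_zg|^2+2\langle g,z\rangle^2-\langle g,z\rangle\big(|g|^2+\langle\dot e,g\rangle\big)\\&\ge|g|^2(1-|g|-|\dot e|)\ge|g|^2/2.\end{aligned}$$
Since $H=|g|^2/4$, this gives $\dot H\ge H$. Thus $\langle\operatorname{grad}F,V\rangle\ge F$, which proves the lower bound.

The same computation on the triple $(a_0,b_0,z)$ proves the claim for $H\le c_1$. For the remaining range, note that $H$ and $\|\operatorname{grad}H\|_F^2$ are polynomials in the triple's Gram matrix, independent of $p$. At a critical point with $h\ne0$, all three vectors are parallel to $h$, so $H\in\{1,4\}$. By compactness, the gradient is bounded below on $c_1\le H\le3/4$. ∎

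The next lemma is the Łojasiewicz length argument, as in [AMA]. What matters here is that its constants do not depend on the weak coupling $\chi$.

**Lemma 8.** There is an absolute $c_2>0$ such that, if some iterate $Y_T$ has $\sigma_{\min}(D)\ge2\rho$ and $F\le c_2\rho^4$, then gradient descent converges to a zero of $F$ in $U$.

*Proof.* Write $F_t=F(Y_t)$, which is nonincreasing. We show by induction that the path from $Y_T$ to $Y_t$ has length at most $C(F_T^{1/4}-F_t^{1/4})\le\rho/4$.

Given this bound, $Y_t\in U$. By Lemmas 4 and 7, the next step has length at most $\rho/4$. So $Y_{t+1}\in U$ and $F_{t+1}\ge0$. If $F_t=0$, the iteration has stopped. Otherwise, concavity and the same two lemmas give
$$F_t^{1/4}-F_{t+1}^{1/4}\ge\frac{F_t-F_{t+1}}{4F_t^{3/4}}\ge c\|Y_{t+1}-Y_t\|_F.$$
This completes the induction, so the iterates converge in $U$. Finally, $F_t-F_{t+1}\ge c\eta_tF_t^{3/2}$ and $\sum\eta_t=\infty$ force $F_t\to0$. ∎

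### 4.3 A random start reaches the trapping region

Let $\tau_t=\sum_{l<t}\eta_l$, and let $t(\tau)$ be the first $t$ with $\tau_t\ge\tau$. Set
$$t_1=t(5\log M),\qquad t_2=t(M^{30}).$$
These times are deterministic.

Call gradient descent on $H+\sum_{i\ge1}|s_i|^2$ the *free* iteration. In it, the triple and the other pairs evolve separately. A true step differs from a free step by $O(\eta_tp\chi)$ in each row. For $K\ge51$, these errors sum to $O(M^{-20})$ up to time $t_2$.

The free step of the triple is $(1+O(\eta_t))$-Lipschitz. Up to time $t_1$, the true and free triples therefore differ by at most $M^{O(1)-K}$. Fix $K$ so that this is also $O(M^{-20})$.

**A good event.** For a small absolute $\delta_0$, let $\mathcal E$ be the event that initially:

* $|s_i|\le3/4$ for all $i\ge1$; and
* either $H\le1/4$, or all three inner products among $a_0,b_0,z$ are at most $\delta_0$ in absolute value.

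By concentration, $\Pr(\mathcal E)\ge1-Cpe^{-cp}$. Also, $\mathcal E$ contains a nonempty open set for every $p\ge2$. Together these give $\Pr(\mathcal E)\ge c$ for all $p\ge2$.

We claim that on $\mathcal E$ the free triple has $H\le1/2$ at time $t_*=t(\tau_*)$, for an absolute $\tau_*$. If initially $H\le1/4$, this follows from Lemma 4.

Next suppose the triple starts exactly orthonormal, so that $H=3/2$. By symmetry, the relation $\langle a_0,b_0\rangle=\langle z,b_0\rangle$ persists. It excludes the critical points with $H=1$, where $a_0=-z=\pm b_0$. By compactness, the gradient is bounded below on Gram matrices satisfying this relation and $1/4\le H\le3/2$. Lemma 4 gives $H\le1/4$ at time $t(\tau_*)$, for an absolute $\tau_*$.

Finally, a triple with inner products at most $\delta_0$ in absolute value is within $O(\delta_0)$ of an orthonormal triple. The Lipschitz bound proves the claim for small $\delta_0$.

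We now follow the true iteration on $\mathcal E$, up to time $t_2$.

**The pairs $i\ge1$ keep their directions.** By Lemma 5 with $u=0$ and by (2),
$$|s_i^+|\le(1-\eta_t/3)|s_i|+O(\eta_tp\chi),\qquad d_i^+=\alpha_id_i+O(\eta_tp\chi).$$
Inductively, $|s_i|\le4/5$ and $|d_i|\ge3/5$. At time $t_2$,
$$|s_i|=O(M^{-20}),\qquad d_i=\frac{d_i(0)}{|d_i(0)|}+O(M^{-20}).\tag{16}$$

**The triple's energy becomes small.** By Lemma 4,
$$H_{t+1}\le H_t-\tfrac14\eta_t\|\operatorname{grad}H\|_F^2+O(\eta_tp\chi).$$
So $H$ rises by at most $O(M^{-20})$ over any interval, and it stays below $3/4$ after $t_*$. Lemma 7 gives $\sum_{t_*\le t<t_2}\eta_tH_t^{3/2}=O(1)$. Comparing $H_t$ with its least earlier value,
$$H_t\le C(\tau_t-\tau_{t_*})^{-2/3}+O(M^{-20})\qquad(t_*<t\le t_2).\tag{17}$$
With (13) and (16), at time $t_2$ we obtain
$$F\le CM^{-20},\qquad |s_0|=O(M^{-5}).\tag{18}$$

**The triple's direction settles by time $t_1$.** Put $\bar s=(a_0+z)/2$ and $\bar d=(a_0-z)/2$. Write $\bar s=xb_0+\xi$ with $\xi\perp b_0$.

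For small $|h|$, we have $x=-1+O(|h|)$ and $|\bar d|^2\le2|h|$. From $\bar s\perp\bar d$ we get $\langle b_0,\bar d\rangle=O(|\xi||\bar d|)$.

In a free step, $b_0^+$ is parallel to $b_0-2\eta\xi$. The pair $(a_0,z)$ follows Lemma 5 with $u=b_0$. By (3),
$$\bar s^+=(\alpha-\beta)\xi+x'b_0+O(\eta|h||\xi|),$$
where $x'=(\alpha-\beta)x-\beta=-1+O(|h|)$ and $\alpha-\beta=1-\eta+O(\eta|h|)$. Since $|\xi^+|$ is the distance from $\bar s^+$ to the line spanned by $b_0^+$,
$$|\xi^+|\le|\bar s^+-x'(b_0-2\eta\xi)|\le\big(1-3\eta+O(\eta|h|)\big)|\xi|.$$

By (17), once $\tau_t$ exceeds an absolute constant, the true iteration satisfies
$$|\xi_{t+1}|\le(1-\eta_t)|\xi_t|+O(\eta_tp\chi).$$
Hence $|\xi_{t_1}|=O(M^{-5})$ and $\sum_{t_1\le t<t_2}\eta_t|\xi_t|=O(M^{-5})$.

Each step moves $b_0$ by at most $2\eta_t|\xi_t|+O(\eta_tp\chi)$. Let $\tilde b$ be the position of $b_0$ at time $t_1$ in the free iteration. Since $d_0=s_0-b_0$, we conclude that
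$$d_0(t_2)=-\tilde b+O(M^{-5}).\tag{19}$$

**The directions span.** Let $D^*$ have rows $-\tilde b$ and $d_i(0)/|d_i(0)|$ for $1\le i<p$. The event $\mathcal E$ is invariant under rotating the triple and each other pair separately. The free iteration commutes with these rotations. So, conditionally on $\mathcal E$, the rows of $D^*$ are independent uniform unit vectors.

We use the standard leave-one-out bound: $\sigma_{\min}(D^*)$ is at least $p^{-1/2}$ times the least distance from a row to the span of the others. Each such distance is distributed as the absolute value of one coordinate of a uniform unit vector. It is therefore at most $y$ with probability $O(y\sqrt p)$. A union bound gives
$$\Pr\big(\sigma_{\min}(D^*)<3\rho\mid\mathcal E\big)=O(p^2\rho)\le\tfrac12p^{-J}.$$

Suppose $\mathcal E$ holds and $\sigma_{\min}(D^*)\ge3\rho$. For $M_0$ large, (16) and (19) give $\sigma_{\min}(D(t_2))\ge2\rho$. Also, (18) gives $F(Y_{t_2})\le c_2\rho^4$. By Lemma 8, the iterates converge to a spurious local minimum with $F=0$. By monotonicity, $F(Y_t)\ge0$ for every $t$.

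Thus the instance escapes this outcome with probability at most $\min(1-c,\,C_Jp^{-J})$.

### 4.4 General $n$

Take $N=\lfloor n/(2p+1)\rfloor\ge1$ disjoint copies, and pad with isolated vertices. The copies evolve independently. The probability that none is trapped is at most
$$\min(1-c,\,C_Jp^{-J})^N\le C_Jp^{-J}(1-c)^{N-1}\le C_J'(pN)^{-J}\le C_J''n^{-J}.$$
Every copy has a planar optimum, so the whole SDP has an optimal solution of rank at most two.

After scaling by $4/\varepsilon$, (14) shows that one trapped copy keeps the objective at least $\varepsilon/4$ above the optimum at all times. Both $1/\varepsilon$ and the weights are at most $M^{O(1)}$. Enlarging $C_J$ completes the proof. ∎

## 5. What remains open

At exactly $p=n/2$, spurious minima exist [OSV], but I do not determine whether a random start can reach them with high probability. Theorem 1 assumes steps fixed in advance, whereas Theorem 2 allows adaptive admissible steps. Momentum and trust-region methods are not analyzed.
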